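\documentclass[11pt]{amsart}
\usepackage[margin=1.5in, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bd}{\mathbb D}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem~\ref*{thm:main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof that ladder surfaces are never exotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basmajian and Vlamis proved that the quasiconformally homogeneous ladder surfaces are exactly the ladder surfaces obtained by quasiconformally deforming a regular cover of a closed surface.
We give a shorter and more elementary proof.
The surface is cut into compact pieces, and the maps provided by homogeneity pull these pieces back to a base point, where only finitely many can occur because a Fuchsian group is discrete.
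\end{abstract}

\maketitle

\section{Introduction}

Call a Riemann surface \( K \)-\emph{quasiconformally homogeneous} (\( K \)-QCH) if each of its points can be sent to each other point by a \( K \)-quasiconformal self-homeomorphism, and call it QCH if this holds for some \( K \).
The notion goes back to Gehring and Palka \cite{GP}.

Bonfert-Taylor, Canary, Martin, and Taylor \cite{BCMT} showed that regular covers of closed hyperbolic orbifolds are QCH, and that in dimension three and higher no other hyperbolic manifolds are.
In dimension two, quasiconformal deformations of these covers are QCH as well.
There are also \emph{exotic} QCH surfaces, which are not such deformations; they were found by Bonfert-Taylor, Canary, Souto, and Taylor \cite{BCST}.

A \emph{ladder surface} is an orientable surface with exactly two ends, both non-planar.
The main theorem of Basmajian and Vlamis \cite{BV} rules out exotic examples of this topological type, and the purpose of this note is to simplify its proof.

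\begin{ThmA}[Basmajian--Vlamis]
Let \( X \) be a hyperbolic ladder surface.
Then \( X \) is QCH if and only if there is a quasiconformal homeomorphism from \( X \) onto a regular cover of a closed hyperbolic surface.
\end{ThmA}

We keep the outline of \cite{BV}: cut \( X \) into compact pieces along images of a single closed geodesic, decompose the pieces into pairs of pants of bounded size in a standard pattern, and compare the result with a periodic surface.
The difficulty is to get bounds that hold for all the pieces at once.
In \cite{BV}, the cuts are spaced along a distance-minimizing geodesic, which has to be constructed first.
Estimates of Hausdorff distances then bound the areas of the pieces, and Bers's theorem supplies short pants decompositions.
Finally, these are moved into the standard pattern using the connectivity of the pants graph, a length estimate for elementary moves, and the injectivity radius bound of \cite{BCMT}.
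(It is remarked in \cite{BV} that compactness in moduli space could be used for this last step.)

We choose each cut at a fixed distance from the previous one, and replace the remaining steps by one observation (Lemma~\ref{lem:finite}):

\begin{quote}
\emph{Up to isotopy, the pieces are \( K \)-quasiconformal images of finitely many subsurfaces of \( X \).}
\end{quote}

On finitely many subsurfaces, any choice of pants decompositions is bounded, so we may choose the standard pattern from the start.
The closest antecedent is the area bound in \cite[Section~4]{BV}, where each piece is shown to be \emph{contained} in an image of one fixed subsurface.
Unlike \cite{BV}, we make no attempt to compute constants.

The new argument occupies Sections~\ref{sec:pieces} and~\ref{sec:bounded}.
Section~\ref{sec:prelim} contains only standard material.
Beyond basic hyperbolic geometry and surface topology, the one result we use without proof is the quasiconformal Schwarz lemma.

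\section{Preliminaries}
\label{sec:prelim}

\subsection{Hyperbolic geometry}

A hyperbolic Riemann surface \( X = \bd/\Gamma \) carries a complete metric of curvature \( -1 \).
We write \( \rho \) for distance, \( \ell \) for length, and \( B(x,r) \) for closed balls.
Closed geodesics are unoriented.

We use the Schwarz lemma in the following form (see \cite[Theorem~11.2]{Vuorinen} and \cite{EMM}): every \( K \)-quasiconformal homeomorphism \( f \co \bd \to \bd \) satisfies
\begin{equation}
\label{eq:schwarz}
\rho(f(x),f(y)) \leq K\big(\rho(x,y) + \log 4\big).
\end{equation}
By lifting, the same holds for \( K \)-quasiconformal homeomorphisms \( X \to X \).
The next lemma is a well-known consequence; part (i) is Wolpert's inequality \cite{Wolpert}.

\begin{lem}
\label{lem:image}
Let \( f \co X \to X \) be a \( K \)-quasiconformal homeomorphism and let \( \alpha \) be a closed geodesic of length \( L \).
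Then \( f(\alpha) \) is homotopic to a closed geodesic \( f_*\alpha \), and
\begin{enumerate}[(i)]
\item \( L/K \leq \ell(f_*\alpha) \leq KL \);
\item \( f_*\alpha \subset B(f(x), D) \) for every \( x \in \alpha \), where \( D = D(K,L) > 0 \).
\end{enumerate}
\end{lem}

\begin{proof}
Let \( A \in \Gamma \) represent \( \alpha \), let \( z \) be a lift of \( x \) on the axis of \( A \), and let \( F \) be a lift of \( f \).
Put \( A' = FAF^{-1} \in \Gamma \) and \( w = F(z) \).
The translation length of \( A' \) is \( L' = \lim_k \rho(F(z), F(A^k z))/k \), which lies in \( [L/K, KL] \) by \eqref{eq:schwarz} for \( F \) and \( F^{-1} \).
Thus \( A' \) is hyperbolic and (i) holds.
The distance \( r \) from \( w \) to the axis of \( A' \) satisfies
\[
\cosh r = \frac{\sinh(\rho(w,A'w)/2)}{\sinh(L'/2)} \leq \frac{\sinh(K(L+\log 4)/2)}{\sinh(L/(2K))}
\]
by the displacement formula \cite[Theorem~7.35.1]{Beardon} and \eqref{eq:schwarz}.
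Since \( f_*\alpha \subset B(f(x), r+KL) \), this gives (ii).
\end{proof}

Note that \( (f \circ g)_* = f_* g_* \), so \( f_* \) permutes the closed geodesics.
We need two more standard facts.

\emph{Discreteness.}
Only finitely many closed geodesics of length at most \( L \) meet a given ball \( B(x,r) \).
Indeed, each is represented by an element of \( \Gamma \) moving a fixed lift of \( x \) by at most \( L + 2r \).

\emph{Straightening.}
If finitely many pairwise-disjoint simple closed curves in \( X \) are homotopic to distinct closed geodesics, then an ambient isotopy carries each curve onto its geodesic (see \cite{Epstein} and \cite[Section~1.6 and Appendix]{Buser}).
In particular, given a quasiconformal homeomorphism \( f \co X \to X \) and finitely many pairwise-disjoint simple closed geodesics \( \alpha_i \), some homeomorphism of \( X \) sends each \( \alpha_i \) onto \( f_*\alpha_i \).

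\subsection{Topological ends}
\label{sec:ends}

Let \( X \) be a hyperbolic ladder surface, and name its ends left and right.
A \emph{cut} is a simple closed geodesic \( \alpha \) whose complement has two components, both unbounded.
These are the \emph{left side} \( \alpha^- \) and the \emph{right side} \( \alpha^+ \), each a neighborhood of the end of the same name.
Cuts exist: by the classification of surfaces \cite{Richards}, some simple closed curve separates the two ends, and it can be straightened because neither of its sides is a disk or a punctured disk.
By straightening, \( f_* \) takes cuts to cuts and disjoint cuts to disjoint cuts.

Suppose that \( \alpha \) and \( \beta \) are cuts with \( \beta \subset \alpha^+ \).
The connected set \( \alpha \cup \alpha^- \) misses \( \beta \) and is a neighborhood of the left end, so it lies in \( \beta^- \); equivalently, \( \beta \cup \beta^+ \subset \alpha^+ \).
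The same reasoning applies with left and right exchanged.
The \emph{region between} \( \alpha \) and \( \beta \) is \( X \ssm (\alpha^- \cup \beta^+) \).
It is a compact connected surface with boundary \( \alpha \cup \beta \), and its interior is the only bounded component of \( X \ssm (\alpha \cup \beta) \).

\subsection{Ladder decompositions}

All our pairs of pants are bounded by three closed geodesics, called \emph{cuffs}.
A \emph{ladder decomposition} of a hyperbolic surface is a decomposition into pairs of pants \( P_j \), indexed by \( \bz \) or by \( \{1, \ldots, 2g\} \), in which \( P_j \) is glued to \( P_{j+1} \) along two cuffs for \( j \) odd and along one cuff for \( j \) even, with no other gluings.
It is \( M \)-\emph{bounded} if all cuff lengths lie in \( [1/M, M] \).

The region between two disjoint cuts has a ladder decomposition, which may be numbered starting from either cut.
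Indeed, its genus \( g \) is positive by Gauss--Bonnet, so it is homeomorphic to a chain of \( g \) two-holed tori.
Divide each of these into two pairs of pants, one at each hole, and straighten the curves.

Let \( Q \) be the pair of pants with all cuffs of length 1.
Its double is a closed hyperbolic surface \( \Sigma \) of genus two.
Cutting \( \Sigma \) along one cuff and joining copies of the result end to end gives an infinite cyclic cover \( Z \to \Sigma \), with a ladder decomposition \( \{Q_j\}_{j \in \bz} \) into copies of \( Q \).

The following lemma is known.
It follows from Bishop's maps between pairs of pants \cite{Bishop}, or from \cite[Theorem~8.10]{ALPSS}, which is the result used in \cite{BV}; compare also Shiga's treatment of ladder ends \cite[Section~5]{Shiga}.
As our cuff lengths are bounded on both sides, it has a short direct proof.

\begin{lem}
\label{lem:model}
If a hyperbolic surface \( X \) has an \( M \)-bounded ladder decomposition \( \{P_j\}_{j \in \bz} \), then there is a quasiconformal homeomorphism \( X \to Z \).
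\end{lem}

\begin{proof}
Match the cuffs of \( X \) with those of \( Z \) so that \( P_j \) corresponds to \( Q_j \).
Each pair of pants consists of two congruent right-angled hexagons, whose alternate sides are the half-cuffs.
Take the midpoint of a chosen main diagonal as the center of such a hexagon.
In exponential coordinates at the centers, let \( v(t) \) and \( w(t) \), \( t \in [0,1] \), parametrize corresponding sides of the hexagons of \( P_j \) and \( Q_j \) at constant hyperbolic speed.
Map the first hexagon to the second by
\[
s\,v(t) \longmapsto s\,w(t), \qquad s,t \in [0,1].
\]
In these coordinates, the derivative takes the basis \( (v(t), v'(t)) \) to the basis \( (w(t), w'(t)) \).
It is therefore independent of \( s \), invertible, and continuous in \( t \) and the three cuff lengths, which range over a compact set.
The hexagons have bounded diameter, so these maps are uniformly bi-Lipschitz.

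Doubling gives uniformly bi-Lipschitz homeomorphisms \( \phi_j \co P_j \to Q_j \) of constant speed on each cuff.
After composing, if necessary, with the reflection exchanging the two hexagons of \( Q_j \), each \( \phi_j \) preserves orientation.
On a common cuff, \( \phi_j \) and \( \phi_{j+1} \) then differ by a rotation through some \( \tau \in [0,1] \).
Fix disjoint smooth collars \( (\br/\bz) \times [0,1] \) of the cuffs of \( Q \), with the cuff at height 0 and parametrized by arc length.
Follow \( \phi_j \) by the shear \( (\theta, u) \mapsto (\theta + \tau(1-u), u) \) of the appropriate collar in \( Q_j \).
These shears are uniformly bi-Lipschitz, and the corrected maps agree on all cuffs.
Together they form an orientation-preserving bi-Lipschitz, hence quasiconformal, homeomorphism \( X \to Z \).
\end{proof}

\section{QCH ladder surfaces are not exotic}

We can now prove the theorem stated in the introduction.

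\begin{thm}
\label{thm:main}
Let \( X \) be a hyperbolic ladder surface.
Then \( X \) is QCH if and only if there is a quasiconformal homeomorphism from \( X \) onto a regular cover of a closed hyperbolic surface.
\end{thm}

In the next two subsections, \( X \) is a \( K \)-QCH ladder surface.
Fix a cut \( \gamma_0 \) and a point \( x_0 \in \gamma_0 \).
Put \( L = \ell(\gamma_0) \), and let \( D = D(K,L) \) be the constant of Lemma~\ref{lem:image}.

\subsection{Cutting into pieces}
\label{sec:pieces}

\begin{lem}
\label{lem:chain}
There are \( K \)-quasiconformal homeomorphisms \( f_n \co X \to X \), \( n \in \bz \), with \( f_0 = \mathrm{id} \), such that the points \( x_n = f_n(x_0) \) and the cuts \( \gamma_n = (f_n)_*\gamma_0 \) satisfy
\[
\gamma_{n+1} \subset \gamma_n^+ \qquad \text{and} \qquad \rho(x_n, x_{n+1}) \leq 3D,
\]
and such that the regions \( Y_n \) between \( \gamma_n \) and \( \gamma_{n+1} \) cover \( X \).
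\end{lem}

\begin{proof}
Whichever maps we choose, Lemma~\ref{lem:image} gives \( \gamma_n \subset B(x_n, D) \).
Suppose that \( f_n \) has been chosen, with \( n \geq 0 \).
As \( \gamma_n^+ \) is connected and unbounded, it contains a point \( x_{n+1} \) at distance exactly \( 2D \) from \( \gamma_n \); then \( \rho(x_n, x_{n+1}) \leq 3D \).
By homogeneity, choose \( f_{n+1} \) sending \( x_0 \) to \( x_{n+1} \).
The ball \( B(x_{n+1}, D) \), and hence \( \gamma_{n+1} \), lies in \( \gamma_n^+ \) at distance at least \( D \) from \( \gamma_n \).
Choose \( f_{-1}, f_{-2}, \ldots \) in the same way, moving to the left.

A path from \( \gamma_0 \) to \( \gamma_n \) crosses the intermediate cuts in order, so it has length at least \( |n|D \).
Thus any given ball about \( x_0 \) misses \( \gamma_{-N} \) and \( \gamma_N \) for large \( N \).
It then lies in the region between them, which is \( Y_{-N} \cup \cdots \cup Y_{N-1} \).
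\end{proof}

\subsection{A bounded ladder decomposition}
\label{sec:bounded}

Pull the boundary of \( Y_n \) back by \( f_n \).
The cut \( \gamma_n \) returns to \( \gamma_0 \), and \( \gamma_{n+1} \) becomes a cut
\[
\delta_n = (f_n^{-1})_*\gamma_{n+1}
\]
disjoint from \( \gamma_0 \).

\begin{lem}
\label{lem:finite}
The set \( \Delta = \{ \delta_n : n \in \bz \} \) is finite.
\end{lem}

\begin{proof}
We have \( \delta_n = (g_n)_*\gamma_0 \), where \( g_n = f_n^{-1} \circ f_{n+1} \) is \( K^2 \)-quasiconformal.
By \eqref{eq:schwarz},
\[
\rho(x_0, g_n(x_0)) = \rho\big(f_n^{-1}(x_n), f_n^{-1}(x_{n+1})\big) \leq K(3D + \log 4).
\]
By Lemma~\ref{lem:image}, every \( \delta_n \) therefore has length at most \( K^2L \) and lies within distance \( K(3D + \log 4) + D(K^2,L) \) of \( x_0 \).
By discreteness, there are finitely many such geodesics.
\end{proof}

\begin{prop}
\label{prop:bounded}
For some \( M \), the surface \( X \) has an \( M \)-bounded ladder decomposition indexed by \( \bz \).
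\end{prop}

\begin{proof}
For each \( \delta \in \Delta \), choose any ladder decomposition of the region \( W_\delta \) between \( \gamma_0 \) and \( \delta \), numbered starting from \( \gamma_0 \).
Only finitely many cuffs are involved, so all these decompositions are \( M_0 \)-bounded for a single \( M_0 \).

Fix \( n \).
By straightening, some homeomorphism of \( X \) sends every cuff \( c \) of \( W_{\delta_n} \) onto \( (f_n)_*c \).
It sends \( \gamma_0 \) to \( \gamma_n \) and \( \delta_n \) to \( \gamma_{n+1} \), and hence \( W_{\delta_n} \) onto \( Y_n \).
So the geodesics \( (f_n)_*c \) are the cuffs of a ladder decomposition of \( Y_n \), which is \( KM_0 \)-bounded by Lemma~\ref{lem:image}(i).
Each \( Y_n \) receives an even number of pairs of pants, and its last one is glued to the first one of \( Y_{n+1} \) along \( \gamma_{n+1} \).
Since the \( Y_n \) cover \( X \), listing all these pairs of pants in order gives a \( KM_0 \)-bounded ladder decomposition of \( X \).
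\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If \( X \) is QCH, then Proposition~\ref{prop:bounded} and Lemma~\ref{lem:model} give a quasiconformal homeomorphism from \( X \) onto the regular cover \( Z \) of the closed surface \( \Sigma \).

The converse is \cite[Proposition~2.7]{BCMT}, whose idea comes from \cite{GP}; here is a proof.
Let \( X' \) be a regular cover of a closed hyperbolic surface and fix \( p_0 \in X' \).
For \( p \in X' \), let \( k(p) \in [1,\infty] \) be the infimum of the dilatations of the quasiconformal self-homeomorphisms sending \( p_0 \) to \( p \).
In a chart \( \zeta \) centered at \( p \), take a smooth compactly supported function \( \chi \) with \( \chi(0) = 1 \).
For all small \( a \in \mathbb C \), the map \( \zeta \mapsto \zeta + a\chi(\zeta) \) sends \( 0 \) to \( a \) and extends by the identity to a 2-quasiconformal homeomorphism of \( X' \).
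Hence \( k(p)/2 \leq k(q) \leq 2k(p) \) for all \( q \) near \( p \).
Since \( X' \) is connected and \( k(p_0) = 1 \), the function \( k \) is finite and locally bounded.
It is invariant under the deck group, which acts conformally and cocompactly, so \( k < K_0 \) everywhere for some constant \( K_0 \).
Thus \( X' \) is \( K_0^2 \)-QCH.
If there is a \( K_1 \)-quasiconformal homeomorphism \( X \to X' \), then conjugating by it shows that \( X \) is \( K_0^2K_1^2 \)-QCH.
\end{proof}

\end{document}
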